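# A short self-contained proof of the Cambie–Kang theorem on bipartite correspondence-covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cambie and Kang gave three sufficient conditions for a bipartite correspondence-cover to have an independent transversal. They deduced that lists of size $(1+\varepsilon)D/\log D$ suffice when the cover has large maximum degree $D$. We derive all three conditions, with the same constants, from a single criterion. The criterion is proved by one replacement argument and one extremal choice. We invoke no local lemma, hypergraph transversal lemma or correlation inequality. The only inequalities quoted are AM–GM and $e^x>1+x$ for $x\neq0$.

## 1. The theorem

Graphs are finite and logarithms are natural. Let $G$ be a bipartite graph with sides $A$ and $B$. A *correspondence-cover* of $G$ is a graph $H$ whose vertices, called *colours*, are partitioned into *lists* $L(v)$, $v\in A\cup B$, such that:

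- every edge of $H$ joins $L(v)$ to $L(w)$ for some $vw\in E(G)$;
- the edges between any two lists form a matching, possibly empty.

We speak of $A$-lists, $A$-colours, $B$-lists and $B$-colours. An *independent transversal* is an independent set of $H$ containing exactly one colour from each list.

**Theorem 1** (Cambie and Kang [4, Theorem 2]). *Let $H$ be a correspondence-cover of $G$. Suppose that $A$-lists have size at least $k_A$ and $B$-lists have size at least $k_B$. Let $\Delta_A,\Delta_B$ bound the degrees in $G$ of the vertices of $A,B$, and let $D_A,D_B$ bound the degrees in $H$ of the $A$-colours and $B$-colours. Then $H$ has an independent transversal if one of the following holds, as stated or with $A$ and $B$ exchanged:*

$$k_B\ge (e k_A D_B)^{1/(k_A-1)}D_A, \tag{i}$$

$$e\bigl(k_AD_A(k_BD_B-1)+1\bigr)\Bigl(1-(1-1/k_B)^{D_A}\Bigr)^{k_A}\le 1, \tag{ii}$$

$$e\bigl(\Delta_A(\Delta_B-1)+1\bigr)\Bigl(1-(1-1/k_B)^{\Delta_A\min\{1,k_B/k_A\}}\Bigr)^{k_A}\le 1. \tag{iii}$$

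The parameters are positive integers, since an edgeless cover needs no proof. Condition (i) presupposes $k_A\ge2$. Conditions (i) and (ii) place no restriction on $\Delta_A,\Delta_B$.

**Corollary 2** ([4, Corollary 3]). *For every $\varepsilon>0$ and all sufficiently large $D$, the following holds. If a correspondence-cover of a bipartite graph has maximum degree at most $D$ and lists of size at least $(1+\varepsilon)D/\log D$, then it has an independent transversal.*

## 2. Earlier proofs and what is new

The simplest earlier proof of Theorem 1 that I know is the original one, which adapts the list-colouring arguments of Alon, Cambie and Kang [1]. It has two separate branches.

- For (i), it builds an auxiliary hypergraph and applies a lemma on independent transversals of hypergraphs. That lemma is derived in [1] from the Lovász Local Lemma [6].
- For (ii) and (iii), it colours $B$ at random and proves a negative correlation inequality, by an induction that compares conditional probabilities. For (iii) it also applies Jensen's inequality to $\log(1-(1-1/k_B)^x)$. Each case ends with another application of the local lemma.

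Later work uses the same tools. Bradshaw, Mohar and Stacho [3] combine the correlation inequality of [1] with the local lemma to show that bipartite graphs of large maximum degree $\Delta$ have choosability below $0.797\Delta/\log\Delta$. Zhang [9] strengthens Corollary 2 to a partition into independent transversals. That proof uses Hall's theorem, the local lemma, and the negative association theorem of Dubhashi and Ranjan [5].

The contribution here is a simpler proof; I claim no new bound. There are three changes.

1. **There is only one branch.** Condition (i) is the case $D_A=1$ of condition (ii), after splitting the $A$-lists. Conditions (ii) and (iii) are substitutions into one criterion, Proposition 3. The hypergraph lemma is not needed.
2. **Independence replaces negative correlation.** Selecting all $B$-colours independently can only make a given list more likely to be blocked. In that model the blocking probability is exactly a product.
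3. **An extremal choice replaces the local lemma.** We take a set $S\subseteq A$ that maximises an explicit function, and one inequality shows that $S=A$. The usual proofs of the local lemma, including the streamlined ones in [7, 8], proceed by induction over sets of events. Here there is no such induction and no telescoping product.

Several ideas are borrowed. The random colouring of $B$, the product bound in (1) and the tuples used for (i) come from [1, 4]. Replacing one coordinate at a time by independent copies is modelled on the method of van den Berg and Kesten [2]. Inequality (2) is the basic step in the standard proof of the local lemma [6]. I know no source for completing that step by maximisation, although so short an argument may be folklore.

## 3. Proof of Theorem 1

Deleting colours preserves all degree bounds. So we may assume that every $A$-list has size $a=k_A$ and every $B$-list has size $b=k_B$. By symmetry, it suffices to treat the conditions as stated.

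A set of $B$-colours *blocks* $v\in A$ if it contains a neighbour of every colour in $L(v)$. The $A$-colours are pairwise nonadjacent, as are the $B$-colours. Hence $H$ has an independent transversal exactly when some choice of one colour from each $B$-list blocks no vertex of $A$.

Say that $u,v\in A$ *overlap* if $u=v$ or some $B$-list is joined by edges of $H$ to both $L(u)$ and $L(v)$.

**Proposition 3.** *Let $d>0$ and $M\ge1$. Suppose that the colours in each $A$-list have average degree at most $d$, and that each vertex of $A$ overlaps at most $M$ vertices, itself included. Put $\theta=1-1/b$ and $p=(1-\theta^d)^a$. If $epM\le1$, then $H$ has an independent transversal.*

**Proof.** The hypothesis forces $b\ge2$, so $0<\theta<1$. Let $T$ consist of one uniformly random colour from each $B$-list, chosen independently.

*Step 1: $T$ blocks a given $v\in A$ with probability at most $p$.*

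Change the experiment one $B$-list at a time. Instead of selecting exactly one colour of $L(w)$, select each of its colours independently with probability $1/b$.

No such change lowers the probability that $v$ is blocked. To see this, fix the selections in all other lists, and let $U$ be the set of colours in $L(v)$ with no neighbour among those selections. Recall that the edges between $L(v)$ and $L(w)$ form a matching.

- If $U=\varnothing$, the probability is $1$ before and after the change.
- If $U=\{c\}$, it is the same before and after: $1/b$ if $c$ has a neighbour in $L(w)$, and $0$ otherwise.
- If $|U|\ge2$, it was $0$ before.

After all the changes, the $B$-colours are selected independently. The colours in $L(v)$ have pairwise disjoint neighbourhoods, again by the matching condition. Therefore

$$\mathbb P(T\text{ blocks }v)\le\prod_{c\in L(v)}\bigl(1-\theta^{\deg c}\bigr)\le\Bigl(1-\frac1a\sum_{c\in L(v)}\theta^{\deg c}\Bigr)^{a}\le(1-\theta^d)^a=p, \tag{1}$$

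where the last two inequalities use AM–GM.

*Step 2: with positive probability, $T$ blocks no vertex.*

For $S\subseteq A$, let $Z(S)$ be the probability that $T$ blocks no vertex of $S$. Choose $S$ to maximise

$$f(S)=e^{|S|/M}Z(S).$$

Then $f(S)\ge f(\varnothing)=1$, so it suffices to show that $S=A$.

Suppose that $v\in A\setminus S$. Let $R$ be the set of vertices of $S$ that do not overlap $v$, so that $|S|+1\le |R|+M$. The events "$T$ blocks $v$" and "$T$ blocks no vertex of $R$" depend on disjoint sets of $B$-lists, so they are independent. Hence

$$Z(S)-Z(S\cup\{v\})\le\mathbb P(T\text{ blocks }v\text{ and no vertex of }R)\le pZ(R). \tag{2}$$

Multiply by $e^{(|S|+1)/M}$, which is at most $e\cdot e^{|R|/M}$. Since $f(R)\le f(S)$ and $ep\le1/M$, we get

$$f(S\cup\{v\})\ge e^{1/M}f(S)-ep\,f(R)\ge\Bigl(e^{1/M}-\frac1M\Bigr)f(S)>f(S).$$

This contradicts the choice of $S$. ∎

We now read off the three conditions.

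**Condition (iii).** An $A$-list meets at most $\Delta_A$ matchings, each with at most $\min\{a,b\}$ edges. Apply Proposition 3 with

$$d=\Delta_A\min\{1,b/a\},\qquad M=\Delta_A(\Delta_B-1)+1.$$

**Condition (ii).** An $A$-list is joined to at most $aD_A$ of the $B$-lists. Each of these is joined to at most $bD_B-1$ other $A$-lists. Apply Proposition 3 with

$$d=D_A,\qquad M=aD_A(bD_B-1)+1.$$

**Condition (i).** Replace each $A$-list $\{c_1,\dots,c_a\}$ by one new list of size $a$ for every tuple

$$(x_1,\dots,x_a)\in N_H(c_1)\times\dots\times N_H(c_a).$$

Join the $j$th colour of this new list to $x_j$ only. The $x_j$ are distinct, so the result $H'$ is again a correspondence-cover of a bipartite graph. A set of $B$-colours blocks an old list exactly when it blocks one of its replacements. It therefore suffices to find an independent transversal of $H'$.

In $H'$, every $A$-colour has degree $1$. Each edge $c_jx$ of $H$ gives at most $D_A^{a-1}$ tuples with $x_j=x$, so every $B$-colour has degree at most $D'=D_BD_A^{a-1}$ in $H'$. The left side of (ii) for $H'$ is thus

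$$e\bigl(a(bD'-1)+1\bigr)b^{-a}\le eaD'b^{1-a}=eaD_B(D_A/b)^{a-1}\le1,$$

where the last inequality is (i). So $H'$ satisfies (ii), and Theorem 1 is proved. ∎

## 4. Proof of Corollary 2

We check that (ii) holds with $k_A=k_B=k\ge3$ and $D_A=D_B=D\ge1$ whenever

$$D\le(k-1)\log\frac{k}{7\log k}. \tag{3}$$

Since $(1-1/k)^{-1}=1+1/(k-1)\le e^{1/(k-1)}$, inequality (3) gives $(1-1/k)^D\ge(7\log k)/k$. It also gives $D\le k^2$. The left side of (ii) is therefore at most

$$e\,(kD)^2\Bigl(1-\frac{7\log k}{k}\Bigr)^k\le e\,k^6k^{-7}\le1.$$

For $k=\lceil(1+\varepsilon)D/\log D\rceil$, the right side of (3) is $(1+\varepsilon+o(1))D$. So (3) holds for all sufficiently large $D$. ∎
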